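# Reality Checks for Nested Forecasting Models: When the Standard Bootstrap Is Valid and When It Fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reality check of White (2000), the test of superior predictive ability (SPA) of Hansen (2005) and the stepwise procedure of Romano and Wolf (2005) lose their usual justification when the competing models nest the benchmark and are estimated recursively. Simulations suggest that such tests are then conservative. We prove that all three are conservative whenever the weight matrices of the models commute. This holds for any number of models, any sample split and any level below one half. Under conditional homoskedasticity, it covers every increasing sequence of models and every collection of subsets of uncorrelated predictors. For general designs the assertion is false: the worst-case asymptotic size of the SPA test is one, even with independent Gaussian data. The noise-adjusted maximum test of Hubrich and West (2010) has worst-case size one already with uncorrelated predictors, while a deterministic adjustment keeps the size under control. The positive results rest on an exact normal mixture representation of the loss differential and its variance estimator.

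**JEL Classification:** C12; C52; C53.

**Keywords:** Forecast evaluation; nested models; reality check; superior predictive ability; stationary bootstrap.

## 1 Introduction

Forecasters rarely compare a benchmark with a single alternative. They try many lag lengths, indicators or sets of principal components, and then ask whether the best specification beats the benchmark by more than luck would explain. The standard tools for this question are the reality check (RC) of White (2000), the SPA test of Hansen (2005) and the StepM procedure of Romano and Wolf (2005). All three resample the out-of-sample losses, so no model has to be re-estimated.

Their theory relies on a non-degenerate normal limit for the average loss differentials. This fails in a very common situation, where each alternative adds predictors to the benchmark and the estimation window expands. Under the null, all population forecasts coincide, and the loss differentials consist of estimation noise alone. Their limit is not normal, and the variance estimator has a random limit that depends on the same noise (Clark and McCracken, 2001, 2005; McCracken, 2007). Hansen (2005) excludes this case from his framework.

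The literature has responded mainly by changing the test. Clark and McCracken (2012) develop a fixed-regressor bootstrap, which re-estimates every model in every replication. Hubrich and West (2010) take the maximum of the adjusted statistics of Clark and West (2007) and treat them as approximately normal. For two models, Pitarakis (2020) and Corradi, Fosten and Gutknecht (2024) modify the statistic to avoid the degeneracy. As for the original tests, the simulations of Hubrich and West (2010) and Clark and McCracken (2012) show under-rejection. To our knowledge, it has remained open whether these tests are in fact conservative.

In this article, we show that the answer depends on the collection of models. Our results are the following.

1. RC, SPA and StepM are asymptotically valid if certain weight matrices commute. They remain valid after the expected cost of estimation noise is added back.
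2. Without commutation, the asymptotic null rejection probability of SPA can be arbitrarily close to one. This cannot happen for the unstudentized RC.
3. The rejection probability of the Hubrich–West test can be arbitrarily close to one at every sample split, even under commutation.

We start from Hansen and Timmermann (2015), who showed that the sum of recursive loss differentials is asymptotically a difference of two quadratic forms, less a constant. That describes the numerator of the tests. Size also depends on how the numerator moves with the bootstrap variance, and our key lemma gives their joint law.

Section 2 presents the models, the tests and the assumptions. Section 3 contains the results, Section 4 concludes, and the Appendix holds the remaining proofs. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\preceq$ for the positive semidefinite order, $\Phi$ for the standard normal distribution function and $\Rightarrow$ for weak convergence. Bootstrap probabilities and moments, which are conditional on the data, carry an asterisk.

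## 2 Econometric Setup

Let $x_t\in\mathbb R^q$ collect all predictors of $y_{t+h}$. Model $j\in\{0,\dots,m\}$ uses $S_j'x_t$, where $S_j$ is a $q\times k_j$ matrix of full column rank. Model 0 is the benchmark. Model $j$ *nests* the benchmark if the column space of $S_j$ contains that of $S_0$.

At each origin $t=R+1,\dots,T$, every model is estimated by least squares on the pairs $(y_{s+h},x_s)$ with $1\le s\le t-h$. This gives $P=T-R$ forecasts $\widehat y_{j,t}$. Define

$$
d_{j,t}=\tfrac12\left[(y_{t+h}-\widehat y_{0,t})^2-(y_{t+h}-\widehat y_{j,t})^2\right],\qquad D_j=\sum_{t=R+1}^T d_{j,t}.
$$

The factor $1/2$ does not affect any of the tests.

### 2.1 Test Statistics

Resample the vectors $d_t=(d_{1,t},\dots,d_{m,t})'$ by the stationary bootstrap of Politis and Romano (1994), with mean block length $\ell$. Let $D^*=\sum_t(d_t^*-\bar d)$ and $\widehat V=\mathrm{Var}^*(D^*)$. We study the $p$-values

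$$
\widehat p=\mathbb P^*\left(\max_j\frac{D_j^*}{\widehat s_j}\ \ge\ \max_j\frac{D_j+\widehat b_j}{\widehat s_j}\right). \tag{2.1}
$$

RC uses $\widehat s_j=1$ and SPA uses $\widehat s_j=\widehat V_{jj}^{1/2}$. Both have $\widehat b_j=0$, and we allow other values to accommodate a correction below. StepM applies either test repeatedly, removing the rejected models after each step.

The Hubrich–West (HW) test is the studentized version of (2.1), with $\widehat b_j=0$ and with $d_{j,t}$ replaced by

$$
a_{j,t}=d_{j,t}+\tfrac12(\widehat y_{j,t}-\widehat y_{0,t})^2 . \tag{2.2}
$$

### 2.2 Assumptions

**Assumption 1.** $y_{t+h}=\beta'x_t+u_{t+h}$, where $\beta$ lies in the column space of every $S_j$. The scores $g_t=x_tu_{t+h}$ satisfy $\mathbb E g_t=0$ and $\mathbb E g_tg_{t-l}'=0$ for $l\ge h$. For $j\ge1$, the column space of $S_j$ differs from that of $S_0$.

**Assumption 2.** $(x_t,u_{t+h})$ is strictly stationary and geometrically strong mixing, with finite moments of some order above eight. The matrices $Q=\mathbb E x_tx_t'$ and $\Omega=\sum_{|l|<h}\mathbb E g_tg_{t-l}'$ are positive definite.

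**Assumption 3.** The models and $h$ are fixed as $T\to\infty$. Moreover, $\log(T/R)\to\tau\in(0,\infty)$, $\ell\to\infty$, and $\ell=O(T^c)$ for some $c<1/2$. Each $\widehat b_j$ converges in probability to a constant $b_j$.

Assumption 1 is the null hypothesis that all models have the same population forecast. It covers nested and overlapping models. The restriction on the autocovariances is the usual one for $h$-step forecasts. Assumption 2 allows conditional heteroskedasticity and lagged dependent variables. We have not tried to minimize its moment and mixing requirements.

The models enter the limit theory through the *weight matrices*

$$
\Lambda_j=\Omega^{1/2}\Delta_j\Omega^{1/2},\qquad \Delta_j=\Gamma_j-\Gamma_0,\qquad \Gamma_j=S_j(S_j'QS_j)^{-1}S_j'.
$$

Each $\Lambda_j$ is symmetric and non-zero. It is positive semidefinite if model $j$ nests the benchmark.

## 3 Main Results

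Let $U$ be a $q$-dimensional stationary Ornstein–Uhlenbeck (OU) process on $[0,\tau]$. That is, $dU=-\frac12U\,ds+dB$, where $B$ is a standard Brownian motion and $U(0)\sim\mathcal N(0,I)$. Put

$$
\mathcal D_j=\tfrac12\left[U(\tau)'\Lambda_jU(\tau)-U(0)'\Lambda_jU(0)-\tau\,\mathrm{tr}\Lambda_j\right],\qquad V_{jl}=\int_0^\tau U'\Lambda_j\Lambda_lU\,ds. \tag{3.1}
$$

**Lemma 1.** *Under Assumptions 1–3, $(D,\widehat V)\Rightarrow(\mathcal D,V)$. Jointly with this, the bootstrap law of $D^*$ converges to the random law $\mathcal N(0,V)$. Consequently,*

$$
\widehat p\ \Rightarrow\ p=\mathbb P\left(\max_j\frac{N_j}{s_j}\ge\max_j\frac{\mathcal D_j+b_j}{s_j}\ \Big|\ U\right),
$$

*where $N\mid U\sim\mathcal N(0,V)$, and $s_j=1$ for RC and $s_j=V_{jj}^{1/2}$ for SPA. For nested models, the same holds for HW with $\mathcal D_j+\frac12\int_0^\tau U'\Lambda_jU\,ds$ in place of $\mathcal D_j$.*

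The limit of $D$ is that of Hansen and Timmermann (2015), and $V_{jj}$ is the variance limit in Clark and McCracken (2005), after a change of time. We give a proof because we need the joint limit with the resampling law.

The bootstrap acts as if $\mathcal D$ were $\mathcal N(0,V)$ given $V$, which is incorrect. The next lemma describes the error exactly in one dimension.

**Lemma 2.** *Let $U$ be a scalar stationary OU process. Let $\widetilde U$ solve the same equation with $\widetilde U(0)=0$, and let $Z\sim\mathcal N(0,1)$ be independent of $\widetilde U$. Then*

$$
\left(\frac{U(\tau)^2-U(0)^2}{2},\ \int_0^\tau U^2ds\right)\ \overset{d}{=}\ \left(\widetilde U(\tau)Z,\ \ \widetilde U(\tau)^2+\int_0^\tau\widetilde U^2ds\right).
$$

The equality of the second marginals is an identity of the Fubini type (Donati-Martin and Yor, 1991; Pitman and Yor, 2018). We have not found the joint statement in the literature. It says that the centered loss differential can be represented as conditionally normal, with a variance $\widetilde U(\tau)^2$ that is always below the one used by the bootstrap.

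**Theorem 1.** *Suppose that Assumptions 1–3 hold, that $\Lambda_1,\dots,\Lambda_m$ commute, and that $b_j\le\frac\tau2\mathrm{tr}\Lambda_j$ for every $j$. Then both RC and SPA satisfy*

$$
\limsup_{T\to\infty}\mathbb P(\widehat p\le\alpha)\le\alpha\qquad\text{for every }\alpha\in(0,1/2).
$$

*In particular, this holds for the uncorrected tests when all models nest the benchmark.*

**Proof.** The law of $U$ is invariant under rotations, so we may take $\Lambda_j=\mathrm{diag}(\lambda_{j1},\dots,\lambda_{jq})$. Apply Lemma 2 to each of the independent coordinates of $U$. The pair $(\mathcal D,V)$ then has the same law as

$$
\mathcal D_j=\sum_i\lambda_{ji}X_i^{1/2}Z_i-\frac\tau2\mathrm{tr}\Lambda_j,\qquad V_{jl}=\sum_i\lambda_{ji}\lambda_{li}A_i,
$$

where $0<X_i\le A_i$ and $Z\sim\mathcal N(0,I)$ is independent of $(X,A)$.

Condition on $(X,A)$, which fixes $V$ and the $s_j$. The vector $N^\circ$ with entries $\sum_i\lambda_{ji}X_i^{1/2}Z_i$ is centered normal. Its variances are positive and its covariance matrix is $\preceq V$.

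Let $c$ be the $(1-\alpha)$ quantile of $\max_jN_j/s_j$. The convex set $\{z:z_j\le cs_j\text{ for all }j\}$ has probability $1-\alpha$ under $\mathcal N(0,V)$. By Lemma A.1, it contains $N^\circ$ with probability at least $1-\alpha$.

Since $\mathcal D_j+b_j\le N_j^\circ$, the event $p\le\alpha$ implies $\max_jN_j^\circ/s_j\ge c$. This maximum has no atoms, so $\mathbb P(p\le\alpha)\le\alpha$. Lemma 1 and the portmanteau theorem complete the proof. $\blacksquare$

The commutation condition is easiest to read when $\Omega=\sigma^2Q$, as for conditionally homoskedastic one-step forecasts. Then $\Lambda_j=\sigma^2(\Pi_j-\Pi_0)$, where $\Pi_j$ projects onto the columns of $Q^{1/2}S_j$. The condition holds in two leading cases:

- The models form an increasing sequence, as in the choice of a lag length. The predictors may then have any correlations.
- The models add arbitrary subsets of predictors, or of blocks of predictors, that are mutually uncorrelated after the benchmark regressors are partialled out.

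The bound $\alpha$ cannot be lowered uniformly over sample splits. For fixed models and $\tau\to0$, the pair $(\tau^{-1/2}\mathcal D_j,\tau^{-1}V_{jl})$ converges to $(\xi'\Lambda_jZ,\ \xi'\Lambda_j\Lambda_l\xi)$, where $\xi$ and $Z$ are independent standard normal vectors. Hence $p$ becomes uniform when $b_j=O(\tau)$.

Theorem 1 also permits a correction that removes the negative mean of $\mathcal D_j$ for nested models. With consistent estimators of $\Delta_j$ and $\Omega$, one may take

$$
\widehat b_j=\tfrac12\log(T/R)\,\mathrm{tr}(\widehat\Delta_j\widehat\Omega). \tag{3.2}
$$

When $\Omega=\sigma^2Q$, this can be replaced by $\frac12\widehat\sigma^2(k_j-k_0)\log(T/R)$. A non-negative correction can only lower the $p$-value.

**Corollary 1.** *Let $\alpha<1/2$.*

*(a) Suppose that all models nest the benchmark, and let $J$ index those whose additional coefficients are zero. If Assumptions 1–3 and commutation hold for the benchmark and the models in $J$, then StepM has asymptotic familywise error rate at most $\alpha$.*

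*(b) Under Assumptions 1–3 alone, let $t_j=(D_j+\widehat b_j)/\widehat V_{jj}^{1/2}$, with $\widehat b_j$ from (3.2). For $z>0$, both $\mathbb P(t_j\ge z)$ and $\mathbb P(t_j\le-z)$ are asymptotically at most $1-\Phi(z)$. The same holds without the correction if $\mathrm{tr}\Lambda_j=0$.*

By part (b), the Bonferroni and Holm procedures are valid for every design. So is the ordinary two-sided $t$-test for overlapping models of equal dimension when $\Omega=\sigma^2Q$. The overlapping case is the one studied by Clark and McCracken (2014).

Since each single comparison is conservative, one might expect Theorem 1 to hold without commutation. It does not. Call a design *Gaussian* if $h=1$, the benchmark contains only a constant, all models nest it, and the target and the non-constant predictors are standard normal and independent of each other and over time. Then $Q=\Omega=I$, and $\Lambda_j$ is the projection onto the directions added by model $j$.

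**Theorem 2.** *For every $\alpha\in(0,1/2)$ and $\varepsilon>0$, there are a $\tau>0$ and a Gaussian design with finitely many models such that, under Assumption 3, the uncorrected SPA test satisfies*

$$
\liminf_{T\to\infty}\mathbb P(\widehat p<\alpha)>1-\varepsilon .
$$

The first step of the studentized StepM procedure fails in the same way. In our construction, the models search over linear combinations of $k$ predictors. For each $\theta>0$, some combination has a score path that grows like $e^{\theta s}$ and a $t$-statistic near $\sqrt k$. Distant values of $\theta$ give almost independent chances of exceeding $\sqrt k$. The bootstrap accounts for only a bounded amount of this additional search.

A failure of this magnitude requires studentization.

**Proposition 1.** *Suppose that Assumptions 1–3 hold and $b_j\le\frac\tau2\mathrm{tr}\Lambda_j$ for every $j$. For every design and every $\alpha<1/2$, RC satisfies $\limsup_T\mathbb P(\widehat p\le\alpha)\le(1+\alpha)/2$.*

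Our last result concerns the adjustment (2.2). In the limit, its sum has the same mean as (3.2). However, it is random, and it tends to be large for the model that looks best.

**Theorem 3.** *For every $\tau>0$, there is a constant $\kappa$ with the following property. Consider the Gaussian design in which each of $m$ models adds the same $\lceil\kappa\log m\rceil$ predictors and one predictor of its own. Under Assumption 3, the HW test satisfies*

$$
\lim_{m\to\infty}\liminf_{T\to\infty}\mathbb P(\widehat p<\alpha)=1\qquad\text{for every }\alpha>0 .
$$

The weight matrices of this design are diagonal. RC and SPA are therefore valid in it, with or without (3.2). Hubrich and West (2010) proposed their test for small sets of models. Theorem 3 does not contradict their evidence, but it shows that this restriction cannot be dropped.

**Remark 1 (Other implementations).** Hansen (2005) truncates the statistic at zero and recenters the models whose $t$-statistics fall below $-\sqrt{2\log\log P}$. By Lemma 1, neither step affects our asymptotic statements for $\alpha<1/2$. All results also hold if $D^*$ is drawn from $\mathcal N(0,\widehat V)$. For $h=1$, $\widehat V$ may then be $P$ times the sample covariance matrix.

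**Remark 2 (What remains open).** We have neither proved nor disproved that RC has size at most $\alpha$ for non-commuting designs, and Proposition 1 is much weaker than such a result. The example behind Theorem 2 has a small $P/R$ and very many models. It rules out a general validity theorem, but does not measure the distortion in a typical application.

## 4 Conclusion

Resampling out-of-sample losses does not reproduce the null distribution when nested models are estimated recursively. For commuting weight matrices, the error is always in the safe direction, so RC, SPA and StepM can be used as they stand. The mean effect of estimation noise can also be removed by a deterministic correction. This protection fails for SPA over general collections of models, and for the random Clark–West adjustment over large ones. For general designs, Bonferroni or Holm critical values applied to the corrected $t$-statistics remain valid.

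## 5 Appendix

### 5.1 Auxiliary Results

We use the following published results.

**(F1) Ehrhard (1983).** For a non-degenerate Gaussian measure $\gamma$, convex sets $A,B$ and $\lambda\in[0,1]$,
$$\Phi^{-1}\gamma(\lambda A+(1-\lambda)B)\ge\lambda\Phi^{-1}\gamma(A)+(1-\lambda)\Phi^{-1}\gamma(B).$$

**(F2) Gaussian comparison and concentration** (Adler and Taylor, 2007, Chapter 2). Let $X$ and $Y$ be Gaussian vectors with equal means.

- *Sudakov–Fernique:* if $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X_i\le\mathbb E\max Y_i$.
- *Borell–TIS:* if $X$ is centered with unit variances, then $\mathbb P(\max X_i\ge\mathbb E\max X_i+z)\le e^{-z^2/2}$ for $z>0$.
- *Slepian:* for such an $X$, raising the correlations makes the maximum stochastically smaller.

**(F3) Mixing sums** (Herrndorf, 1984; Yokoyama, 1980). A centered, stationary, geometrically mixing sequence with a moment of order above four obeys the functional central limit theorem. Its sums of $n$ consecutive terms have fourth moment $O(n^2)$.

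**(F4) Gonçalves and de Jong (2003).** Consider a possibly heterogeneous array that is centered and geometrically mixing, with bounded fourth moments. Suppose that its normalized sum has a convergent variance and the corresponding normal limit. If $\ell\to\infty$ and $\ell^2/P\to0$, the stationary bootstrap consistently estimates this variance and this limit law.

The next lemma is a one-sided relative of Anderson's (1955) inequality. It is a direct consequence of (F1).

**Lemma A.1.** *Let $N_i\sim\mathcal N(0,\Sigma_i)$ with $\Sigma_1\preceq\Sigma_2$. If $C$ is closed and convex and $\mathbb P(N_2\in C)\ge1/2$, then $\mathbb P(N_1\in C)\ge\mathbb P(N_2\in C)$.*

**Proof.** Work in the range of $\Sigma_2$. We may assume that $\Sigma_1$ is non-singular there. Otherwise, use $(1-\epsilon)\Sigma_1+\epsilon\Sigma_2$ and let $\epsilon\to0$, which is legitimate because $C$ is closed. We may also assume that $C$ is not the whole space.

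The function $f(v)=\Phi^{-1}\mathbb P(N_1\in C-v)$ is then finite, and it is concave by (F1). Hence $f(v)\le f(0)+w'v$ for some vector $w$. With $N_3\sim\mathcal N(0,\Sigma_2-\Sigma_1)$,

$$
\tfrac12\le\mathbb P(N_2\in C)=\mathbb E\,\Phi(f(N_3))\le\Phi\left(\frac{f(0)}{\sqrt{1+w'(\Sigma_2-\Sigma_1)w}}\right).
$$

It follows that $f(0)\ge0$, so the right side is at most $\Phi(f(0))=\mathbb P(N_1\in C)$. $\blacksquare$

### 5.2 Proofs of the Main Results

#### 5.2.1 Proof of Lemma 1

*The statistic.* Let $G_t=\sum_{s\le t}g_s$. Let $\Gamma_{j,t}$ be $\Gamma_j$ with $Q$ replaced by $t^{-1}\sum_{s\le t-h}x_sx_s'$. Then $\widehat y_{j,t}=x_t'(\beta+\eta_{j,t})$ with $\eta_{j,t}=\Gamma_{j,t}G_{t-h}/t$, and

$$
d_{j,t}=(\eta_{j,t}-\eta_{0,t})'g_t-\tfrac12\left[(\eta_{j,t}'x_t)^2-(\eta_{0,t}'x_t)^2\right]. \tag{A.1}
$$

By (F3), $T^{-1/2}G_{\lfloor Tr\rfloor}\Rightarrow\Omega^{1/2}W(r)$ for a standard Brownian motion $W$. Applying (F3) also to $x_tx_t'-Q$, we see that $\sqrt T\eta_{j,t}$ and $T(\eta_{j,t}-\Gamma_jG_{t-h}/t)$ converge weakly to continuous processes, as functions of $t/T$ on the evaluation period.

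For any array $c_t$ with this property and any stationary, ergodic and integrable $z_t$,

$$
T^{-1}\sum_tc_t(z_t-\mathbb Ez_t)=o_p(1). \tag{A.2}
$$

Indeed, the ergodic theorem gives (A.2) when $c_t$ is replaced by a step function with $K$ steps. The replacement error is at most $O_p(1)$ times the modulus of continuity of $c$ at $1/K$.

From (A.1), (A.2) and $\Gamma_jQ\Gamma_j=\Gamma_j$,

$$
D_j=\sum_t\frac{G_{t-h}'\Delta_jg_t}{t}-\frac12\sum_t\frac{G_{t-h}'\Delta_jG_{t-h}}{t^2}+o_p(1).
$$

Now sum the identity

$$
\frac{G_t'\Delta_jG_t}{t}-\frac{G_{t-1}'\Delta_jG_{t-1}}{t-1}=\frac{2G_{t-h}'\Delta_jg_t}{t}-\frac{G_{t-1}'\Delta_jG_{t-1}}{t(t-1)}+\frac{g_t'\Delta_jg_t+2\sum_{l=1}^{h-1}g_{t-l}'\Delta_jg_t}{t}
$$

over $t$. By (A.2), the last term sums to $\tau\,\mathrm{tr}(\Delta_j\Omega)+o_p(1)$. Therefore

$$
2D_j=G_T'\Delta_jG_T/T-G_R'\Delta_jG_R/R-\tau\,\mathrm{tr}\Lambda_j+o_p(1).
$$

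With $r=e^{s-\tau}$, the process $U(s)=W(r)/\sqrt r$ is a stationary OU process. This gives $D\Rightarrow\mathcal D$. For nested models $\Delta_jQ\Delta_j=\Delta_j$, so (A.2) also gives $\sum_t(\widehat y_{j,t}-\widehat y_{0,t})^2\Rightarrow\int_0^\tau U'\Lambda_jU\,ds$.

*The bootstrap.* Both $d_t$ and $a_t$ have the form $T^{-1/2}C_tg_t+\rho_t$. Here row $j$ of $C_t$ is $\sqrt T\,G_{t-h}'\Delta_j/t$, and $\sum_t|\rho_t|^2=O_p(1/T)$.

By Lemma 1 of Politis and Romano (1994), any sequence $z$ satisfies

$$
\mathbb E^*\Big|\sum_t(z_t^*-\bar z)\Big|^2=\sum_{s,t}w_{|s-t|}(z_s-\bar z)'(z_t-\bar z),
$$

where $w_l=(1-l/P)(1-1/\ell)^l+(l/P)(1-1/\ell)^{P-l}$. The weight matrix is circulant and positive semidefinite, with row sums at most $2\ell$. Hence the display is at most $[z]^2:=\sum_{s,t}w_{|s-t|}z_s'z_t$. Moreover, $[\cdot]$ is a seminorm and $[z]^2\le2\ell\sum_t|z_t|^2$. In particular, $[\rho]=o_p(1)$.

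Split the evaluation period into $K$ segments of nearly equal length. Split each segment into blocks with lengths between $\sqrt T$ and $2\sqrt T$. Let $C_t^K$ and $C_t^b$ be the values of $C$ at the start of the segment and of the block containing $t$.

By (F3), $\mathbb E|C_t-C_t^b|^4=O(1/T)$ uniformly in $t$. Thus

$$
[T^{-1/2}(C-C^b)g]^2=O_p(\ell/\sqrt T)=o_p(1).
$$

Next, $C^b-C^K$ is constant on blocks. Let $g^{(i)}$ equal $g$ on block $i$ and zero elsewhere. Apply the Cauchy–Schwarz inequality to blocks that are equal or adjacent on the circle, and use $w_l\le e^{-\sqrt T/\ell}$ for all other pairs. This yields

$$
[T^{-1/2}(C^b-C^K)g]^2\le3\max_t|C_t^b-C_t^K|^2\ T^{-1}\sum_i[g^{(i)}]^2+o_p(1).
$$

By Assumption 1, $\mathbb E\sum_i[g^{(i)}]^2=O(T)$, uniformly in $K$. So $[d-T^{-1/2}C^Kg]$ vanishes in probability as $T\to\infty$ and then $K\to\infty$.

For fixed $K$, apply (F4) and the Cramér–Wold device to the products of $g_t$ with the $K$ segment indicators. In the limit, their centered bootstrap sums, divided by $\sqrt T$, are independent normal vectors. Each has covariance $\Omega$ times the limiting segment length divided by $T$.

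Letting $K\to\infty$, the bootstrap law of $D^*$ and its covariance matrix converge, jointly with $D$, to those of a centered normal vector with covariances

$$
\int_{e^{-\tau}}^1r^{-2}W'\Lambda_j\Lambda_lW\,dr=V_{jl}.
$$

Since $V_{jj}>0$ almost surely, the limiting bootstrap maximum has no atoms. The continuous mapping theorem gives $\widehat p\Rightarrow p$. For $h=1$, (A.2) also gives $\sum_t(d_t-\bar d)(d_t-\bar d)'\Rightarrow V$, and likewise for $a_t$, as claimed in Remark 1. $\blacksquare$

#### 5.2.2 Proof of Lemma 2

Fix $\theta\in\mathbb R$ and $\gamma\ge0$. Put $\mu=\sqrt{\gamma+1/4}$, $a=\mu\coth\mu\tau$ and $b=\mu/\sinh\mu\tau$, so that $a^2-b^2=\mu^2$.

For a Brownian motion $B$ started at $x$, Mehler's formula reads

$$
\mathbb E\left[e^{-\frac{\mu^2}2\int_0^\tau B^2ds};\ B(\tau)\in dy\right]=k(x,y)\,dy,\qquad k(x,y)=\sqrt{\frac b{2\pi}}\,e^{-\frac a2(x^2+y^2)+bxy}.
$$

By Girsanov's theorem, the OU process started at $x$ has density

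$$
\exp\Big\{-\tfrac14\big(B(\tau)^2-x^2-\tau\big)-\tfrac18\int_0^\tau B^2ds\Big\}
$$

with respect to $B$. For the pair $(H,A)$ on the left of the lemma, it follows that

$$
\mathbb Ee^{i\theta H-\gamma A/2}=\frac{e^{\tau/4}}{\sqrt{2\pi}}\iint e^{-\frac14(x^2+y^2)+\frac{i\theta}2(y^2-x^2)}k(x,y)\,dx\,dy=\frac{e^{\tau/4}\sqrt b}{\sqrt{(a+\frac12)^2+\theta^2-b^2}}.
$$

For the pair on the right, integrate over $Z$ first. Its transform equals

$$
e^{\tau/4}\int e^{-\frac12(\frac12+\gamma+\theta^2)y^2}k(0,y)\,dy=\frac{e^{\tau/4}\sqrt b}{\sqrt{a+\frac12+\gamma+\theta^2}}.
$$

The two agree because $(a+\frac12)^2-b^2=\mu^2+a+\frac14=a+\frac12+\gamma$. These transforms determine the joint laws. $\blacksquare$

#### 5.2.3 Proof of Corollary 1

For (a), consider the first step at which a model in $J$ is rejected. All of $J$ is still present, so the critical value is at least the one computed from $J$ alone. The test based on $J$ alone therefore rejects, and Theorem 1 applies.

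For (b), a single symmetric matrix can always be diagonalized. By the representation in the proof of Theorem 1, $t_j\Rightarrow\varsigma Z$, where $Z$ is standard normal and independent of

$$
\varsigma^2=\frac{\sum_i\lambda_{ji}^2X_i}{\sum_i\lambda_{ji}^2A_i}\le1 .
$$

Both tail bounds follow. If $\mathrm{tr}\Lambda_j=0$, the correction vanishes in the limit. $\blacksquare$

#### 5.2.4 Proof of Theorem 2

Let $k$ be large, $r=\lfloor k^{1/4}\rfloor$ and $\tau=k^{-2}$. Take two groups of non-constant predictors, of sizes $r+1$ and $k$. For unit vectors $n\in\mathbb R^{r+1}$ and $v\in\mathbb R^k$, let model $(n,v)$ add the $r$ directions orthogonal to $n$ in the first group and the direction $v$ in the second. Its weight matrix is $\mathrm{diag}(\Pi_n,vv')$, with $\Pi_n=I-nn'$. We pass to a finite family at the end.

Drop the coordinate of the constant, and put $Y(s)=\tau^{-1/2}U(\tau s)$ for $s\in[0,1]$. Write $Y=(Y_0,Y_1)$ according to the two groups. The limiting $t$-statistic of model $(n,v)$ is

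$$
t(n,v)=\frac{\big[\,|\Pi_nY_0|^2+(v'Y_1)^2\,\big]_0^1-r-1}{2\sqrt{A_0(n)+A_1(v)}},
$$

where $A_0(n)=\int_0^1|\Pi_nY_0|^2ds$ and $A_1(v)=\int_0^1(v'Y_1)^2ds$.

Let $\xi$ be a standard normal vector and $B$ an independent Brownian motion. By Girsanov's theorem, the relative entropy of the law of $Y$ with respect to that of $\tau^{-1/2}\xi+B$ is $(k+r+1)\tau/8\to0$. The total variation distance thus vanishes. When computing limiting probabilities as $k\to\infty$, we may therefore take $Y=\tau^{-1/2}\xi+B$.

**Step 1: $\sup_{n,v}t(n,v)-\sqrt k\to\infty$ in probability.**

Choose $n=\xi_0/|\xi_0|$. Then $\Pi_nY_0=\Pi_nB_0$, so the first group contributes $O_p(r)$ to the numerator and to $A_0(n)$.

Fix $\theta>0$, and let $f=f_\theta$ be the positive multiple of $e^{\theta s}$ with $\int_0^1f^2=1$. Put

$$
e=\xi_1/|\xi_1|,\qquad B_\perp=(I-ee')B_1,\qquad J=\int_0^1f\,dB_\perp,\qquad \rho=\rho_\theta=|J|.
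$$

Given $\xi$, the process $B_\perp(s)-J\int_0^sf$ is independent of $J$. Its component $\widetilde B(s)$ along $J/\rho$ therefore has a law that does not depend on $k$, and $\sup_s|\widetilde B(s)|=O_p(1)$. By construction $\int f\,d\widetilde B=0$, which means that

$$
[f\widetilde B]_0^1=\theta\int_0^1f\widetilde B\,ds .
$$

Let $\eta=\sqrt\tau\,\rho f(0)/(\theta|\xi_1|)$, which is $O_p(1/k)$. Choose $v=\sqrt{1-\eta^2}\,J/\rho+\eta e$. Since $\int_0^sf=(f(s)-f(0))/\theta$, we have, uniformly in $s$,

$$
v'Y_1(s)=\frac\rho\theta f(s)+\widetilde B(s)+O_p(1/k).
$$

Use $[f^2]_0^1=2\theta$ and $\rho/\sqrt k\to1$ in probability. With $I_f=\int_0^1f\widetilde B\,ds$,

$$
t(n,v)=\frac{\rho(\rho/\theta+I_f)+O_p(r)}{\sqrt{(\rho/\theta+I_f)^2+O_p(r)}}=\rho_\theta+o_p(1).
$$

As $\theta\to\infty$, $f_\theta$ converges weakly to zero in $L^2[0,1]$. For any $K$, we can thus choose $\theta_1,\dots,\theta_K$ with $\langle f_{\theta_i},f_{\theta_l}\rangle\le1/2$ for $i\ne l$. By the central limit theorem, the variables $\sqrt2(\rho_{\theta_i}-\sqrt k)$ converge jointly to standard normals with correlations $\langle f_{\theta_i},f_{\theta_l}\rangle^2\le1/4$. By Slepian's inequality, the maximum of these limits diverges in probability as $K\to\infty$. This proves Step 1.

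**Step 2: the bootstrap maximum has mean at most $\sqrt k+C_0$.**

Let $\mathcal E$ be the event that $\inf_nA_0(n)\ge r/50$ and $\int_0^1|B_1|^2ds\le k$. The second condition has probability tending to one by the law of large numbers.

For the first, the vectors $\zeta_i=\int_0^1\sqrt2\cos(i\pi s)Y_0(s)\,ds$, $i=1,2$, are independent with laws $\mathcal N(0,(i\pi)^{-2}I_{r+1})$. By Bessel's inequality, $A_0(n)\ge|\Pi_n\zeta_1|^2+|\Pi_n\zeta_2|^2$. This is at least the smaller eigenvalue of the Gram matrix of $\zeta_1$ and $\zeta_2$, which equals $r(1/(4\pi^2)+o_p(1))$. Hence $\mathbb P(\mathcal E)\to1$.

Fix $Y$ in $\mathcal E$ and any finite family of models. Define

$$
\sigma^2=\frac{A_0(n)}{A_0(n)+A_1(v)},\qquad\psi=\frac{v'Y_1}{\sqrt{A_0(n)+A_1(v)}},
$$

so that $\|\psi\|^2=1-\sigma^2$ in $L^2[0,1]$. With an independent Brownian motion $B^*$, the studentized $\mathcal N(0,V)$ vector can be written as

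$$
t^*(n,v)=\sigma t_0(n)+\int_0^1\psi\,v'dB_1^*,\qquad t_0(n)=A_0(n)^{-1/2}\int_0^1(\Pi_nY_0)'dB_0^* .
$$

The integrands defining $t_0(n)$ are unit vectors in a linear space of dimension at most $(r+1)^2$. Hence $\chi=\sup_n|t_0(n)|$ satisfies $\mathbb E^*\chi^2\le(r+1)^2$.

We now use the comparison behind the Chevet–Gordon bound for Gaussian matrices (Gordon, 1985). Let $Z\sim\mathcal N(0,I_k)$ and a scalar Brownian motion $W$ be independent of each other and of everything else. Replace $\int\psi\,v'dB_1^*$ by $\|\psi\|v'Z+\int\psi\,dW$. The variance of the increment between two models increases by

$$
(\|\psi\|-\|\tilde\psi\|)^2+2\big(\|\psi\|\|\tilde\psi\|-\langle\psi,\tilde\psi\rangle\big)(1-v'\tilde v)\ \ge0 .
$$

By the Sudakov–Fernique inequality, applied conditionally on $B_0^*$, the expected maximum does not decrease.

Write a bar for the average over $[0,1]$, and put $\omega=\sqrt{50/r}\int_0^1(B_1-\bar B_1)\,dW$. Then

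$$
\int\psi\,dW=\bar\psi\,W(1)+\sigma c_nv'\omega,\qquad|\bar\psi|\le1,\qquad c_n=\sqrt{\frac{r}{50A_0(n)}}\le1 .
$$

The new process is therefore at most

$$
|W(1)|+\sigma\chi+\big|\sqrt{1-\sigma^2}\,Z+\sigma c_n\omega\big| .
$$

Apply the inequalities $|x|\le(k+|x|^2)/(2\sqrt k)$, $\sigma\chi\le\sigma^2\sqrt k/4+\chi^2/\sqrt k$ and $|\omega|^2-k/2\le|\omega|^4/(2k)$. They give the following bound, which no longer depends on $(n,v)$:

$$
\sqrt k+|W(1)|+\frac{\big||Z|^2-k\big|+|\omega|^4/(2k)+|Z'\omega|+2\chi^2}{2\sqrt k}.
$$

The vector $\omega$ is centered normal with $\mathbb E^*|\omega|^2\le50k/r$, so $\mathbb E^*|\omega|^4\le3(50k/r)^2$. Each of the four terms in the numerator thus has mean $O(\sqrt k)$. On $\mathcal E$, we conclude that $\mathbb E^*\max t^*\le\sqrt k+C_0$ for an absolute constant $C_0$ and every finite family.

**Step 3: a finite family.**

Choose $z>0$ with $e^{-z^2/2}<\alpha$. By Step 1, we can fix $k$ so that, under the OU law, the event

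$$
\mathcal E\cap\Big\{\sup_{n,v}t(n,v)>\sqrt k+C_0+z\Big\}
$$

has probability above $1-\varepsilon$. On $\mathcal E$, the function $t$ is continuous on a compact set. Taking increasing finite sets with dense union, the same probability bound holds for the maximum over some finite family.

On that event, Step 2 and the Borell–TIS inequality give $p\le e^{-z^2/2}<\alpha$. Lemma 1 and the portmanteau theorem complete the proof. $\blacksquare$

#### 5.2.5 Proof of Proposition 1

Scale $U(\tau)+U(0)$, $\int_0^\tau U\,ds$ and $U(\tau)-U(0)$ to have identity covariance, and call the results $\xi_1$, $\xi_2$ and $Z$. The pair $(\xi_1,\xi_2)$ is exchangeable. By time reversibility, it is independent of $Z$. With $\sigma^2=1-e^{-\tau}$, (3.1) gives

$$
\mathcal D_j+b_j\le\sigma\,\xi_1'\Lambda_jZ .
$$

Next, $\tau^{-1}\iint e^{-|s-t|/2}ds\,dt\ge\int_0^\tau e^{-t/2}dt\ge\sigma^2$. The Cauchy–Schwarz inequality therefore yields $\int_0^\tau UU'ds\succeq\sigma^2\xi_2\xi_2'$.

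Let $c(x)$ be the $(1-\alpha)$ quantile of $\max_j\sigma x'\Lambda_jZ$. By Lemma A.1, the limiting bootstrap critical value is at least $c(\xi_2)$. Rejection thus implies $\max_j\sigma\xi_1'\Lambda_jZ\ge c(\xi_2)$.

On the event $c(\xi_1)\le c(\xi_2)$, this has probability at most $\alpha$ given $(\xi_1,\xi_2)$. That event has probability at least $1/2$ by exchangeability. Hence $\mathbb P(p\le\alpha)\le1-(1-\alpha)/2$, and Lemma 1 applies. $\blacksquare$

#### 5.2.6 Proof of Theorem 3

For a scalar stationary OU process, define

$$
A=\int_0^\tau U^2ds,\qquad M=\tfrac12\left[U(\tau)^2-U(0)^2-\tau+A\right]=\int_0^\tau U\,dB .
$$

Put $L=\log m$. Let $(M_j,A_j)$, $j=1,\dots,m$, be independent copies of $(M,A)$, and let $(M_0,A_0)$ be the sum of $\lceil\kappa L\rceil$ further copies. By Lemma 1, the statistic and its bootstrap counterpart have the limits

$$
\mathcal T=\max_j\frac{M_0+M_j}{\sqrt{A_0+A_j}},\qquad\mathcal T^*=\max_j\frac{\sqrt{A_0}Z_0+\sqrt{A_j}Z_j}{\sqrt{A_0+A_j}},
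$$

where the $Z_j$ are standard normal and independent of each other and of all the $(M_j,A_j)$. As $m\to\infty$, we have $M_0=O_p(\sqrt L)$ and $A_0=(\kappa\tau+o_p(1))L$.

Let $\lambda$ be the largest eigenvalue of the kernel $e^{-|s-t|/2}$ on $[0,\tau]$. By the Karhunen–Loève expansion, $\mathbb Ee^{c\sqrt AZ}=\mathbb Ee^{c^2A/2}$ is finite when $c^2<1/\lambda$. Union bounds give

$$
\max_{j\ge1}A_j\le(2\lambda+o_p(1))L,\qquad\max_{j\ge1}\sqrt{A_j}Z_j\le(\sqrt\lambda+o_p(1))L. \tag{A.3}
$$

The Cameron–Martin norm of $U$ is given by $\|f\|_U^2=f(0)^2+\int_0^\tau(\dot f+f/2)^2ds$. We claim that some $f$ satisfies

$$
\mu:=\frac{f(\tau)^2-f(0)^2+\int_0^\tau f^2ds}{\|f\|_U^2}>\sqrt\lambda. \tag{A.4}
$$

If $\lambda>1$, take an eigenfunction for $\lambda$ that is even or odd about $\tau/2$. Then $\|f\|_U^2=\lambda^{-1}\int f^2$, and $\mu=\lambda>\sqrt\lambda$.

If $\lambda\le1$, take $f(s)=e^{\theta s}$ with $\theta=\lambda^{-1/2}\ge1$, and put $I=\int_0^\tau f^2ds$. Then

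$$
\mu=\frac{(2\theta+1)I}{1+(\theta+\frac12)^2I},
$$

so (A.4) is equivalent to $(\theta^2-\frac14)I>1$. The kernel has trace $\tau$, so $\tau\ge\theta^{-2}$ and $I\ge\tau+\theta\tau^2\ge\theta^{-2}+\theta^{-3}$. It follows that

$$
\left(\theta^2-\tfrac14\right)I\ge\left(1-\frac1{4\theta^2}\right)\left(1+\frac1\theta\right)>1,
$$

which proves the claim.

Normalize $\|f\|_U=1$. The $j$th path can be written as $\zeta_jf+U_j^\circ$, where $\zeta_j$ is standard normal and independent of the continuous process $U_j^\circ$. Select the $j$ that maximizes $\zeta_j^2$. Then $\zeta_j^2=(2+o_p(1))L$, while the law of the selected $U_j^\circ$ does not depend on $m$. For this $j$,

$$
M_j=\tfrac12\mu\zeta_j^2+O_p(\sqrt L)=(\mu+o_p(1))L .
$$

Together with (A.3), this yields

$$
\frac{\mathcal T}{\sqrt L}\ge\frac{\mu}{\sqrt{\kappa\tau+2\lambda}}+o_p(1),\qquad\frac{\mathcal T^*}{\sqrt L}\le\frac{\sqrt\lambda}{\sqrt{\kappa\tau}}+o_p(1).
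$$

By (A.4), the first constant exceeds the second when $\kappa$ is large. For such a $\kappa$, $\mathbb Ep=\mathbb P(\mathcal T^*\ge\mathcal T)\to0$. Hence $\mathbb P(p<\alpha)\to1$, and Lemma 1 completes the proof. $\blacksquare$

## References

Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proceedings of the American Mathematical Society*, 6.

Clark, T. E. and McCracken, M. W. (2001). Tests of equal forecast accuracy and encompassing for nested models. *Journal of Econometrics*, 105.

Clark, T. E. and McCracken, M. W. (2005). Evaluating direct multistep forecasts. *Econometric Reviews*, 24.

Clark, T. E. and McCracken, M. W. (2012). Reality checks and comparisons of nested predictive models. *Journal of Business & Economic Statistics*, 30.

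Clark, T. E. and McCracken, M. W. (2014). Tests of equal forecast accuracy for overlapping models. *Journal of Applied Econometrics*, 29.

Clark, T. E. and West, K. D. (2007). Approximately normal tests for equal predictive accuracy in nested models. *Journal of Econometrics*, 138.

Corradi, V., Fosten, J. and Gutknecht, D. (2024). Predictive ability tests with possibly overlapping models. *Journal of Econometrics*, 241.

Donati-Martin, C. and Yor, M. (1991). Fubini's theorem for double Wiener integrals and the variance of the Brownian path. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques*, 27.

Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Mathematica Scandinavica*, 53.

Gonçalves, S. and de Jong, R. (2003). Consistency of the stationary bootstrap under weak moment conditions. *Economics Letters*, 81.

Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. *Israel Journal of Mathematics*, 50.

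Hansen, P. R. (2005). A test for superior predictive ability. *Journal of Business & Economic Statistics*, 23.

Hansen, P. R. and Timmermann, A. (2015). Equivalence between out-of-sample forecast comparisons and Wald statistics. *Econometrica*, 83.

Herrndorf, N. (1984). A functional central limit theorem for weakly dependent sequences of random variables. *Annals of Probability*, 12.

Hubrich, K. and West, K. D. (2010). Forecast evaluation of small nested model sets. *Journal of Applied Econometrics*, 25.

Pitarakis, J.-Y. (2020). A novel approach to predictive accuracy testing in nested environments. arXiv:2008.08387.

Pitman, J. and Yor, M. (2018). A guide to Brownian motion and related stochastic processes. arXiv:1802.09679.

Politis, D. N. and Romano, J. P. (1994). The stationary bootstrap. *Journal of the American Statistical Association*, 89.

Romano, J. P. and Wolf, M. (2005). Stepwise multiple testing as formalized data snooping. *Econometrica*, 73.

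White, H. (2000). A reality check for data snooping. *Econometrica*, 68.

McCracken, M. W. (2007). Asymptotics for out of sample tests of Granger causality. *Journal of Econometrics*, 140.

Yokoyama, R. (1980). Moment bounds for stationary mixing sequences. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, 52.
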